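\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\GG}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\tw}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\title{Differentials of the third kind and the Bloch--Beilinson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The standard conjectures and the Bloch--Beilinson conjecture, taken together, are shown to be equivalent to one statement about closed differential forms of the third kind, considered modulo exact and logarithmic forms. In particular, they follow from two conjectures of Rovinsky on stable birational invariants.
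\end{abstract}
\maketitle

This paper asks how much closed rational differential forms know about algebraic cycles. Let $F$ be an algebraically closed extension of $\C$ of countably infinite transcendence degree, and let $G=\operatorname{Aut}(F|\C)$. Let $V^\bullet$ be the algebra of closed forms in $\Omega^\bullet_{F|\C}$ modulo the ideal generated by all $df$ and $d\log f$. Rovinsky \cite{R} proved that $V^\bullet$ is a stable birational invariant and that the representation $V^1$ of $G$ is semisimple. He proposed the following statements \cite[Conjectures 3.4, 3.8 and 1.5]{R}.
\begin{itemize}
\item[(Ss)] The representation $V^\bullet$ is semisimple.
\item[(Lev)] Every closed $q$-form is a sum of forms defined over subfields of $F$ of transcendence degree $q$.
\item[(Emb)] Every simple stable invariant embeds into $\Omega^\bullet_{F|\C}$.
\end{itemize}
He deduced Bloch's conjecture on $0$-cycles from (Emb). Here I relate the other two statements to the general conjectures on cycles.

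The space $V^q$ carries the weight filtration. Its first step $V^q_0=W_qV^q$ consists of the differentials of the second kind. I call $V^q_1=W_{q+1}V^q$ the space of differentials of the {\sl third kind}; note that $V^1_1=V^1$. For a simple effective numerical motive $M$ not divisible by the Lefschetz motive, let $\mathbb B^0(M)$ be the simple invariant $X\mapsto\Hom_{\rm num}(X,M)$, as in \cite{R}. A {\sl phantom} is a non-zero Chow motive with rational coefficients whose cohomology vanishes.

\begin{thmA}
The following are equivalent.
\begin{itemize}
\item[(a)] The standard conjectures and the Bloch--Beilinson conjecture hold for all smooth projective complex varieties.
\item[(b)] For every $q$, numerically trivial correspondences act by zero on $V^q_1$. That is, $V^q_1$ is a direct sum of invariants $\mathbb B^0(M)$.
\item[(c)] For every $q$ the representation $V_1^q$ is semisimple, and there are no phantoms.
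\end{itemize}
\end{thmA}

The main point is that a condition on a birational invariant controls cycles of every codimension. No nilpotence or Chow--K\"unneth hypothesis is made in (b) or (c); these properties are obtained in the proof.

\begin{corB}
Each of {\rm(Ss)} and {\rm(Lev)} implies the standard conjectures. The Bloch--Beilinson conjecture follows from {\rm(Ss)} combined with any one of {\rm(Emb)}, Kimura's finite-dimensionality conjecture, or the conservativity of the Betti realization.
\end{corB}

\begin{thmC}
If the motivic $t$-structure exists over $\C$, then {\rm(Ss)} and {\rm(Lev)} hold.
\end{thmC}

Two unconditional results are proved on the way. Theorem \ref{picard} computes $V^q_1$ in terms of Chow groups for all $q$; the case $q=1$ is the classical description of closed $1$-forms, cf. \cite[\S3.3]{R}. Proposition \ref{surfaces} says that a correspondence between surfaces kills the Albanese kernel if and only if it kills the $2$-forms of the third kind. Bloch's conjecture predicts the same with regular $2$-forms. For the identity correspondence, a proof of that prediction has been announced in \cite{OA}.

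The closest earlier work is Beilinson's. In \cite{B1} he studied motives of function fields assuming the motivic conjectures, and the proof of Theorem C is in that spirit. In \cite{B2} he deduced the standard conjectures from a weak form of Suslin's conjecture. The criterion used there, found also by Charles \cite{Ch}, is the last step of Proposition \ref{standard}. Links between the cohomology of the generic point and Abel--Jacobi maps appear in \cite{Sa,dJL}. I also use the birational motives of Kahn and Sujatha \cite{KS} and the method of Bloch and Srinivas \cite{BS}.

None of the conjectures above is proved here. I do not know whether (a) implies that $V^q$ is semisimple beyond weight $q+1$, or whether the condition on phantoms in (c) is redundant.

\section{Birational invariants and correspondences}

{\bf Notations.} Varieties are smooth and complex. Cycles, motives and singular cohomology $H^*$ have rational coefficients, and Tate twists of cohomology are omitted. The first step of the coniveau filtration is $N^1$.

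Let $\M$ be the category of effective covariant Chow motives. A variety and its motive are denoted by the same letter. Let $\LL$ be the Lefschetz motive and put $T\tw c=T\otimes\LL^{c}$. An object is {\sl divisible} if it is isomorphic to $T\tw1$ with $T\in\M$. Write $\N$ for the ideal of numerically trivial morphisms. Write $\M_n$ for the subcategory of direct summands of motives of projective, possibly disconnected, varieties of dimension $\le n$.

The category $\M$ is a full subcategory of Voevodsky's category $DM^{\rm eff}_{\rm gm}$ \cite{V1}. Let $\GG=\LL[-1]$ be the reduced motive of the multiplicative group. For $T\in DM^{\rm eff}_{\rm gm}$ and a field $K\supset\C$ put
$$T(K)=\varinjlim\Hom(U,T),\qquad \HH^q(K)=\varinjlim H^q(U).$$
Both limits are taken over the varieties $U$ equipped with an embedding $\C(U)\subset K$. For a variety $Z$, one has $Z[i](K)=0$ for $i>0$. The space $Z(K)$ is spanned by the closed points of $Z_K$, and equals $CH_0(Z_K)$ if $Z$ is projective \cite{V1}. In particular $T\tw1(K)=0$ for $T\in\M$.

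The cohomology of an object of $DM^{\rm eff}_{\rm gm}$ carries a functorial mixed Hodge structure \cite{Hu}. Its weight spectral sequence is obtained by applying $H^*$ to the {\sl weight complex}, which is an exact functor $DM^{\rm eff}_{\rm gm}\to K^b(\M)$ \cite{Bo}.

The following fact from \cite{BS} will be used repeatedly. Let $\xi$ be a cycle class on $Z\times X$, and let $x\in X(\C)$ be generic over a countable field of definition of $\xi$. If $\xi$ vanishes on $Z\times\{x\}$, then it is supported on $Z\times D$ for a divisor $D\subset X$.

\subsection{Birational modules}
As in \cite{R}, dominant sheaves are identified with smooth representations of $G$. A {\sl birational module} is an additive contravariant functor from $\M$ to $\Q$-vector spaces which vanishes on divisible objects.

\begin{lemma}\label{modules}
A birational module $\Phi$ defines a stable dominant sheaf. Every subsheaf of it is a submodule. Every morphism between two such sheaves is a morphism of modules.
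\end{lemma}
{\it Proof.} The quotient of $\Hom(X,Y)$ by the morphisms factoring through divisible objects is $CH_0(Y_{\C(X)})$ \cite{KS}. So $\Phi$ is a functor of the function field, it has traces for finite extensions, and $\Phi(K)=\Phi(K(t))$. The traces give Galois descent, so $\Phi$ is a sheaf by \cite[Proposition 1.7]{R}.

Any point of $Y(F)$ lies on a smooth curve in $Y_F$ dominating $Y$. On that curve it is linearly equivalent to a combination of generic points of $Y$. Hence a morphism $X\to Y$ acts, as a map $\Phi(Y)\to\Phi(X)\subset\Phi(F)$, by a linear combination of the maps induced by embeddings $\C(Y)\hookrightarrow F$. These embeddings form one $G$-orbit, and the remaining assertions follow. \qed

\medskip
Denote by $N_q\Phi$ the subsheaf generated by the sections over varieties of dimension $\le q$.

\subsection{The sheaves $V^q$}
For a function field $K$, let $D^q(K)\subset\HH^q(K)$ be spanned by the classes $\Tr_{K'|K}(\eta\cup d\log f)$. Here $K'|K$ is finite, $\eta\in\HH^{q-1}(K')$ and $f\in K'^\times$. From now on
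$$V^q(K)=\HH^q(K)/D^q(K).$$
By the de Rham comparison theorem and \cite[Proposition 3.3]{R}, the representation of the introduction is $V^q(F)\otimes\C$. If it is semisimple, over $\Q$ or over $\C$, then so is $V^q(F)$. Conversely, sums of the $\mathbb B^0(M)$ remain semisimple over $\C$. So it suffices to work with rational coefficients.

The weights of $D^q(K)$ are $>q$. Hence $V^q_0(X)=H^q(X)/N^1$ for projective $X$. Also $V^q(X)=0$ if $\dim X<q$, since $X$ has small affine open subsets.

\begin{lemma}
The sheaf $V^q$ is a birational module, and its weight filtration consists of submodules.
\end{lemma}
{\it Proof.} Let $Y$ be projective, $U\subset Y$ open and dense, and $\alpha\in H^q(U)$. An element $z\in U(K)$ gives a class $z^*\alpha\in\HH^q(K)$. We claim that its image in $V^q(K)$ depends only on the image of $z$ in $CH_0(Y_K)$.

Remove from $Y$ a closed subset of codimension $\ge2$ to get $Y^\circ\supset U$ such that $Z=Y^\circ\setminus U$ is a smooth divisor. The cone of $Y^\circ\to Y$ is an iterated extension of motives $Z'\tw c$ with $c\ge2$. So $Y^\circ(K)=CH_0(Y_K)$, and the Gysin triangle gives an exact sequence
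$$(Z\otimes\GG)(K)\to U(K)\to CH_0(Y_K)\to0 .$$
The first group is spanned by closed points of $(Z\times\mathbb G_m)_K$. The pull-back of $\alpha$ to $Z\otimes\GG$ has the form $\eta\cup d\log$. Hence its pull-back by such a point lies in $D^q(K)$, which proves the claim.

Finite correspondences preserve $D^q$ and the weights, and their actions are compatible with composition. This gives the module structure. \qed

\section{Differentials of the third kind}

\subsection{The residue isomorphism}
For $X\in\M$ let $E^q(X)$ be the tensor product over $\M$ of the functors $T\mapsto H^{q-1}(T)$ and $T\mapsto\Hom(X,T\tw1)$. It is spanned by symbols $\beta\otimes\xi$, where $T\in\M$, $\beta\in H^{q-1}(T)$ and $\xi:X\to T\tw1$. The symbols are bilinear, and they satisfy
\begin{equation}\label{rel}
\varphi^*\beta\otimes\xi=\beta\otimes(\varphi\tw1\circ\xi)\qquad
\text{for }\varphi:T'\to T,\ \ \xi:X\to T'\tw1 .
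\end{equation}
Direct sums of motives define an addition on the {\sl set} of pairs $(\beta,\xi)$ modulo (\ref{rel}). Bilinearity then follows from (\ref{rel}) for the diagonal and the codiagonal. So $E^q(X)$ is this quotient set. Put
$$\Pi^q(X)=\ker\bigl[E^q(X)\to H^{q+1}(X),\quad\beta\otimes\xi\mapsto\xi^*\beta\bigr].$$
If $X$ is divisible, the map in brackets is bijective by Yoneda's lemma. Thus $\Pi^q$ is a birational module.

\begin{theorem}\label{picard}
There is an exact sequence of birational modules
$$0\to V^q_0\to V^q_1\xrightarrow{\ \partial\ }\Pi^q\to0 .$$
\end{theorem}
{\it Proof.} Consider an object $M\in DM^{\rm eff}_{\rm gm}$ whose weight complex, starting in degree $0$, has the form
$$C^0\xrightarrow{\,g\,}C^1\tw1\to C^2\tw1\to\cdots,\qquad C^i\in\M .$$
Then $\gr^W_{q+1}H^q(M)$ is the space of $\gamma\in H^{q-1}(C^1)$ with $g^*\gamma=0$, modulo the image of $H^{q-1}(C^2)$. Put $\partial\gamma=\gamma\otimes g\in\Pi^q(C^0)$. By (\ref{rel}), this is well defined and commutes with maps of complexes. Homotopic maps act equally on $\Pi^q(C^0)$, because $\Pi^q$ is birational. So $\partial$ is natural in $M$.

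Let $X$ be projective and $K=\C(X)$. The construction applies to the complement $U$ of a divisor $D$ with simple normal crossings in a blow-up of $X$. In this case $C^0$ is the blow-up, $C^1$ is the normalization of $D$, and $g$ is the Gysin morphism. In the limit we obtain
$$\partial:\gr^W_{q+1}\HH^q(K)\to\Pi^q(X),$$
which commutes with embeddings of function fields.

By strictness of morphisms of Hodge structures, $\gr^W_{q+1}D^q(K)$ is spanned by the classes $\Tr(\eta\cup d\log f)$ with $\eta\in H^{q-1}(X')$ and $X'$ projective. Such a class is a pull-back under a morphism $U\to X'\otimes\GG$. The motive $X'\otimes\GG$ has $C^0=0$, so $\partial$ kills the class. Thus $\partial$ is defined on $V^q_1(X)/V^q_0(X)$.

We construct its inverse. Let $g:X\to T\tw1$ and $\gamma\in H^{q-1}(T)$ satisfy $g^*\gamma=0$. Form a triangle
$$T\otimes\GG\to C(g)\to X\xrightarrow{\,g\,}T\tw1 .$$
The class $\gamma$ lifts to $\tilde\gamma\in H^q(C(g))$, uniquely modulo $H^q(X)$. Since $T\tw1(K)=0$, the inclusion of a small open set $U\subset X$ lifts to $\lambda:U\to C(g)$. Two lifts differ by an element of $(T\otimes\GG)(K)$, which changes $\lambda^*\tilde\gamma$ by an element of $D^q(K)$. So we get a well-defined class
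$$\rho(\gamma,g)=\lambda^*\tilde\gamma\in V^q_1(X)/V^q_0(X).$$
A morphism $\varphi$ as in (\ref{rel}) extends to a morphism of the triangles. Hence $\rho$ respects (\ref{rel}), and defines a map on $\Pi^q(X)$. It is compatible with blow-ups of $X$.

Naturality of $\partial$ with respect to $\lambda$ gives $\partial\rho=\mathrm{id}$. For $U$, $D$ and $g$ as in the second paragraph, the Gysin triangles of the components of $D$ give a lift $\lambda$ such that $\lambda^*\tilde\gamma$ has residue $\gamma$. Hence $\rho$ is surjective. So $\partial$ is an isomorphism of sheaves, and Lemma \ref{modules} completes the proof. \qed

\medskip
{\it Examples.} 1. Since $H^0=\Hom(-,\mathbf 1)$, one has $\Pi^1(X)=\operatorname{Pic}^0(X)_\Q$.

2. The N\'eron--Severi functor is a direct summand of $H^2$, and it is the quotient of $\Hom(-,\LL)$ by algebraic equivalence. So the Griffiths group of cycles of codimension $2$ is a direct summand of $\Pi^3$.

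\begin{lemma}\label{faithful}
Let $H$ be a faithful contravariant additive functor from a semisimple category to vector spaces, and let $\Psi$ be a covariant additive functor. If $\xi\in\Psi(T)$ satisfies $\beta\otimes\xi=0$ in $H\otimes\Psi$ for all $\beta\in H(T)$, then $\xi=0$.
\end{lemma}
{\it Proof.} The functor $\Psi$ is a direct sum of functors $\Hom(S,-)$. For such a functor the tensor product is $H(S)$, and $\beta\otimes\xi=\xi^*\beta$. \qed

\subsection{Surfaces}
\begin{proposition}\label{surfaces}
Let $S'$ and $S$ be projective surfaces and $\Gamma\in\Hom(S',S)$. Then $\Gamma_*$ vanishes on the Albanese kernel in $CH_0(S')_\Q$ if and only if $\Gamma^*:V^2_1(S)\to V^2_1(S')$ is zero.
\end{proposition}
{\it Proof.} Let $t$ be the transcendental part of the motive of $S$ \cite{KMP}. The other summands of $S$ are divisible or lie in $\M_1$. The space $\Hom(\mathbf 1,t)$ is the Albanese kernel. For every curve $C$ one has $\Hom(t,C)=\Hom(C\tw1,t)=0$. Define $t'\subset S'$ in the same way, and let $\xi:t'\to t$ be the component of $\Gamma$.

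Both actions in the statement are given by $\xi$. If $\xi_*=0$ on $\Hom(\mathbf 1,t')$, then $\xi$ factors through some $C\tw1$ by \cite{BS}, so $\xi=0$. It remains to show that $\xi=0$ if $\xi$ acts by zero on $\Pi^2$.

Let $Y\subset S$ be a smooth hyperplane section and $g:t\to h_1(Y)\tw1$ the component of the Gysin morphism. Since $H^3(t)=0$, all symbols $\beta\otimes g$ lie in $\Pi^2(t)$. So $\beta\otimes g\xi=0$ for all $\beta\in H^1(Y)$.

The Albanese morphisms $Z\to h_1(Z)$ are functorial up to morphisms factoring through $\mathbf 1$, and $\Hom(t',\LL)=0$. Therefore $E^2(t')$ maps to the corresponding tensor product taken over the semisimple category of abelian varieties up to isogeny. Lemma \ref{faithful} gives $g\xi=0$.

View points of $S$ as morphisms $S\to\LL^2$. For $y,y'\in Y$ the morphism $y-y'$, restricted to $t$, factors through $g$. Thus $y\xi=y'\xi$. Varying $Y$ through a fixed $y'$, we see that $z=y\xi$ is the same for all general $y\in S$. Let $e:\LL^2\to S$ be the fundamental class. Then $\xi-ez:t'\to S$ factors through a curve by \cite{BS}, and so it vanishes. Since $\Hom(\LL^2,t)=0$, we get $\xi=0$. \qed

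\subsection{Pencils}
\begin{lemma}\label{pencil}
Let $X$ be connected and projective of dimension $>q\ge1$. Let $Y$ be a very general member of a general pencil of hyperplane sections.
\begin{itemize}
\item[(i)] If $\alpha\in H^q(X)$ and $\alpha|_Y\in N^1H^q(Y)$, then $\alpha\in N^1H^q(X)$.
\item[(ii)] If $\beta\otimes\xi\in\Pi^q(X)$ and the morphism $\xi:X\to T\tw1$ vanishes on $Y$, then $\beta\otimes\xi=0$.
\end{itemize}
\end{lemma}
{\it Proof.} Let $f:\tilde X\to\mathbb P^1$ be the blown-up pencil. Take a small open $B\subset\mathbb A^1$ and put $X^\circ=f^{-1}(B)$. By the weak Lefschetz theorem $R^{q-1}f_*\Q$ is constant on $B$, so there is an exact sequence
$$0\to H^1(B)\otimes H^{q-1}(X)\to H^q(X^\circ)\to H^0(B,R^qf_*\Q)\to0 .$$
The left term is pure of weight $q+1$, and it maps into $D^q(\C(X))$. The space $H^q(\tilde X)$ surjects onto the right term, by the global invariant cycle theorem \cite{D}.

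(i) Spread out a divisor of $Y$ supporting $\alpha|_Y$, and resolve it. We get a projective $Z\to\tilde X$ of dimension $\dim X-1$ such that, on each fibre over $B$, the class $\alpha$ is a Gysin image from $H^{q-2}(Z_t)$. By semisimplicity of monodromy the preimage can be chosen invariant. It then extends to $\gamma\in H^{q-2}(Z)$ \cite{D}. The difference between $\alpha$ and the Gysin image of $\gamma$ has weight $q$ and vanishes on the fibres. Hence it vanishes on $X^\circ$.

(ii) After shrinking $B$, the morphism $\xi$ vanishes on $X^\circ$. So the class $\rho(\beta,\xi)$ comes from $H^q(X^\circ)$. By the exact sequence it is zero in $V^q_1/V^q_0$. Now apply Theorem \ref{picard}. \qed

\section{Consequences of semisimplicity}

\subsection{The standard conjectures}
\begin{proposition}\label{standard}
Suppose that all $V^q_0$ are semisimple, or that $V_0^q=N_qV^q_0$ for all $q$. Then the standard conjectures hold.
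\end{proposition}
{\it Proof.} By repeated use of Lemma \ref{pencil}(i), a non-zero section of $V^q_0$ has a non-zero restriction to some variety of dimension $\le q$. So a complement to $N_qV^q_0$ in $V^q_0$ must vanish. Thus the first hypothesis implies the second.

The second hypothesis says that $H^q(X)$ is spanned by $N^1H^q(X)$ and by pull-backs under morphisms $X\to Y$ with $\dim Y\le q$. The space $N^1H^q(X)$ is spanned by pull-backs of classes in $H^{q-2}(Z)$ under morphisms $X\to Z\tw1$. By induction on $q$, there are a projective $Y$ of pure dimension $q$ and a morphism $X\to Y$ inducing a surjection $H^q(Y)\to H^q(X)$.

By \cite[Proposition 8]{Ch}, such a surjection gives the Lefschetz standard conjecture for $X$ in degree $q$, provided it holds for $Y$ in degrees $\le q-2$. Induction on $q$ proves it for all varieties and degrees. Over $\C$ it implies the other standard conjectures \cite{Kl}. \qed

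\subsection{Simple motives}
In the rest of this section we assume the standard conjectures. Then $\N$ is the ideal of homologically trivial morphisms. Numerical motives form a semisimple category \cite{J1}, on which $H^*$ is faithful. A simple numerical motive has cohomology in a single degree, its {\sl weight}. Let $\M^{\ge w}$ consist of the $X\in\M$ with $H^j(X)=0$ for $j<w$.

Call $N\in\M$ {\sl simple} if $\End(N)$ is a division ring and $H^*(N)\ne0$. Then $\N(N,N)=0$, so $N$ is numerically simple and has a weight $w(N)$. A morphism between simple objects that is not in $\N$ is an isomorphism. So if $A$ is a sum of simple objects, $\N(A,A)$ is the Jacobson radical of $\End(A)$. It follows that a morphism $A\to X$ which is injective on homology is split injective. By the Krull--Schmidt theorem, a direct summand of $A$ is again a sum of simple objects.

Consider the following assertion.
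\begin{itemize}
\item[$(\mathrm I_r)$] Every object of $\M_r$ is a sum of simple objects. Moreover, $\N(X,N)=0$ whenever $N$ is simple of weight $w\le r$ and $X\in\M^{\ge w}$.
\end{itemize}
It holds for $r=0$. A morphism $X\to T\tw1$ is called {\sl decomposable} if it equals $\eta\tw1\circ\xi'$, with $\xi':X\to Z\tw1$ and $\eta\in\N(Z,T)$ for some $Z\in\M$.

\begin{lemma}\label{split}
Assume $(\mathrm I_r)$.
\begin{itemize}
\item[(i)] An effective simple numerical motive of weight $w\le r$ lifts to a simple object of $\M_w$. A simple object of $\M_r$ of weight $>r$ is divisible.
\item[(ii)] Let $T$ be a sum of simple objects of weights $\le w\le r$. Then a decomposable morphism $X\to T\tw1$ factors through $Z\tw1$, where $Z$ is a sum of simple objects of weights $<w$.
\item[(iii)] Let $X$ be a connected projective variety of dimension $>r$ with a very ample bundle $\mathcal L$. There are a sum $A$ of simple objects of weights $\le r$ and morphisms
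$$a:A\to X,\qquad b:X\to A,\qquad ba=\mathrm{id},$$
inducing isomorphisms on homology in degrees $\le r$, with the following property. For every smooth $Y\in|\mathcal L|$, with inclusion $i:Y\to X$, one has $a=is$ for some $s:A\to Y$.
\end{itemize}
\end{lemma}
{\it Proof.} (i) By the weak Lefschetz theorem, the motive is a numerical summand of a variety of dimension $\le w$. Decompose that variety by $(\mathrm I_r)$. By the hard Lefschetz theorem, a simple numerical summand of weight $>n$ in an $n$-fold is a positive twist of one of weight $<n$. This gives the second assertion.

(ii) Let $\eta\in\N(Z',T)$. By (i) we can split $Z'=Z\oplus Z''$, with $Z$ as required and $Z''\in\M^{\ge w}$. By $(\mathrm I_r)$, $\eta$ vanishes on $Z''$.

(iii) By (i) there is $a_0:A\to X$ inducing an isomorphism on homology in degrees $\le r$. The Lefschetz morphism $\ell:X\to X\tw1$ is surjective onto $H_j(X)$ for $j<\dim X$. By semisimplicity there is $\mu:A\tw1\to X$ such that $\ell\mu\equiv a_0\tw1$ modulo $\N$. Define $a$ by $a\tw1=\ell\mu$. It is injective on homology, hence split. Finally $\ell=i\tw1\circ g$, where $g:X\to Y\tw1$ is the Gysin morphism, so we can take $s\tw1=g\mu$. \qed

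\begin{lemma}\label{dec}
A morphism $\xi:X\to T\tw1$ is decomposable if $\beta\otimes\xi=0$ for all homogeneous $\beta\in H^*(T)$.
\end{lemma}
{\it Proof.} The quotient of $T\mapsto\Hom(X,T\tw1)$ by the decomposable morphisms is a functor on numerical motives. It has the same tensor product with $H^*$ as the original functor. Apply Lemma \ref{faithful}. \qed

\medskip
Call $\varphi:X'\to X$ {\sl radical} if $\varphi\psi$ is nilpotent for every $\psi:X\to X'$. This is equivalent to the nilpotence of all $\psi\varphi$.

\begin{lemma}\label{radical}
Suppose that all $\Pi^q$ are semisimple. If $\varphi:X'\to X$ is radical and $\xi\in\N(X,T\tw1)$, then $\xi\varphi$ is decomposable.
\end{lemma}
{\it Proof.} Let $\Phi$ be a simple module and $v\in\Phi(X)$. If $\varphi^*v\ne0$, then $\varphi^*v$ generates $\Phi$. So $(\varphi\psi)^*v=v$ for some $\psi$, contrary to nilpotence. Hence $\varphi$ acts by zero on each $\Pi^q$.

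Since $\xi$ is homologically trivial, the symbols $\beta\otimes\xi$ lie in $\Pi^\bullet(X)$. Therefore $\beta\otimes\xi\varphi=0$ for all $\beta$, and Lemma \ref{dec} applies. \qed

\subsection{The induction}
\begin{theorem}\label{main}
Assume the standard conjectures. Suppose that every $\Pi^q$ is semisimple and vanishes on phantoms. Then $(\mathrm I_m)$ holds for all $m$.
\end{theorem}

We assume $(\mathrm I_{m-1})$ and prove $(\mathrm I_m)$, first for divisible targets and then in general.

\begin{lemma}\label{divisible}
Let $m\ge2$ and $N=N'\tw1$, with $N'$ simple of weight $m-2$. Then $\N(X',N)=0$ for all $X'\in\M^{\ge m}$.
\end{lemma}
{\it Proof.} Let $X'\in\M_n$. We use induction on $n$. If $n<m$, then $X'=X''\tw1$ by Lemma \ref{split}(i), with $X''\in\M^{\ge m-2}$. So $\N(X',N)=\N(X'',N')=0$.

Now let $n\ge m$, and let $X$ be a connected projective variety of dimension $n$. Choose a sufficiently ample $\mathcal L$, and apply Lemma \ref{split}(iii) with $r=m-1$. This gives $X=A\oplus X_1$, where $X_1=\ker b\in\M^{\ge m}$. By $(\mathrm I_{m-1})$ there are no non-zero morphisms from $X'$ to $A$. So $X'$ is a summand of a sum of motives of the form $X_1$, and it suffices to treat $X'=X_1$.

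Take $\xi\in\N(X_1,N)$ and extend it by zero on $A$. Let $Y\in|\mathcal L|$ be very general. We claim that $\xi i=0$.

We have $Y=s(A)\oplus Y_1$ with $Y_1=\ker(bi)$, and $\xi is=\xi a=0$. If $n>m$, the weak Lefschetz theorem gives $Y_1\in\M^{\ge m}$. Then $\xi i$ vanishes on $Y_1$ by induction on $n$.

If $n=m$, then $Y\in\M_{m-1}$, and $Y_1=M\oplus Y_2$. Here $Y_2\in\M^{\ge m}$, while $M$ is a sum of simple objects of weight $m-1$ whose homology is the vanishing homology of $Y$. The morphism $\xi i$ vanishes on $Y_2$ by the case $n<m$.

The morphism $\varphi=i|_M$ is homologically trivial. Since $\N(M,M)=0$, it is radical. By Lemmas \ref{radical} and \ref{split}(ii), $\xi\varphi$ factors through a morphism
$$M\to Z\tw1,$$
where $Z\tw1$ is a sum of simple objects of weights $\le m-1$.

The motive $M$ has no divisible numerical summand. Indeed, for very general $Y$, the largest Hodge substructure of coniveau $\ge1$ in the vanishing cohomology is stable under monodromy. The monodromy representation is irreducible \cite[Ch.~3]{Vo2}, and its $(m-1,0)$-part is non-zero for sufficiently ample $\mathcal L$. So that substructure is zero. Consequently $M\to Z\tw1$ lies in $\N$, and it vanishes by $(\mathrm I_{m-1})$. This proves the claim.

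Lemma \ref{pencil}(ii), with $q=m-1$, now gives $\beta\otimes\xi=0$ for all $\beta\in H^{m-2}(N')$. By Lemma \ref{dec}, $\xi$ is decomposable. So it factors through a sum of simple objects of weights $\le m-1$. As $X_1\in\M^{\ge m}$, the assertion $(\mathrm I_{m-1})$ gives $\xi=0$. \qed

\medskip
{\it Proof of Theorem \ref{main}.} Combining Lemma \ref{divisible} with $(\mathrm I_{m-1})$, we have
\begin{equation}\label{known}
\N(X',N)=0\quad\text{for $X'\in\M^{\ge m}$ and $N$ simple divisible of weight $\le m$.}
\end{equation}
Let $X$ be a connected projective variety of dimension $m$. Write $T^*=T^\vee\tw m$, so that $X^*=X$.

{\it Step 1: the new part of $X$.} Apply Lemma \ref{split}(iii) with $r=m-1$, and transpose. For each smooth $Y\in|\mathcal L|$, the split surjection $a^*:X\to A^*$ factors as
$$X\xrightarrow{\,g_Y\,}Y\tw1\xrightarrow{\,s^*\,}A^* ,$$
where $g_Y$ is the Gysin morphism. The motive $A^*$ is a sum of simple objects, and it accounts for the homology of $X$ in degrees $>m$. The morphism $s^*$ is also split. Write $\ker s^*=Y'\tw1$, with $Y'$ a summand of $Y$. By the weak Lefschetz theorem, $Y'$ is a sum of simple objects of weights $\le m-1$.

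By Lemma \ref{split}(i), we can split off from $\ker a^*$ simple lifts of all its numerical summands of weight $<m$ and of all its divisible numerical summands of weight $m$. Thus $X$ is a sum of simple objects and of a motive $P\subset\ker a^*$. The cohomology of $P$ is in degree $m$, and $P$ has no divisible numerical summand. The Gysin morphism restricts to
$$g_Y\in\N(P,Y'\tw1).$$

We note that
\begin{equation}\label{dual}
\Hom(S,P)=0\quad\text{for every simple $S\in\M_{m-1}$ of weight $\ge m$.}
\end{equation}
Indeed, $S$ is divisible, so a morphism $S\to P$ lies in $\N$. Its transpose goes from $P^*\in\M^{\ge m}$ to $S^*$, which is simple and divisible of weight $\le m$. It vanishes by (\ref{known}).

{\it Step 2: residues detect morphisms to $P$.} Let $X''\in\M^{\ge m}$ have no divisible numerical summand of weight $m$; for instance, $X''=P$. We claim the following.
\begin{itemize}
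\item[$(*)$] For any countable set of non-zero morphisms $\xi:X''\to P$, there is $Y$ such that none of the $g_Y\xi$ is decomposable.
\end{itemize}
Choose a point $x\in X$ generic over a countable field of definition of all the data. Let $Y\in|\mathcal L|$ be a smooth member through $x$. Suppose that $g_Y\xi$ is decomposable. By Lemma \ref{split}(ii), it factors through a sum of divisible simple objects of weights $\le m$. A morphism from $X''$ to such a sum lies in $\N$, so $g_Y\xi=0$ by (\ref{known}).

Hence $\xi$, viewed as a cycle on a product with $X$, vanishes over $x$. By \cite{BS}, $\xi$ factors as $X''\to D\to P$, where $D$ is a resolution of a divisor of $X$. Decompose $D\in\M_{m-1}$ into simple objects. The components of weight $<m$ receive no morphisms from $X''$, by $(\mathrm I_{m-1})$. The others have no morphisms to $P$, by (\ref{dual}). So $\xi=0$, which proves $(*)$.

By $(*)$ and Lemma \ref{radical},
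\begin{equation}\label{norad}
\text{every radical morphism $X''\to P$ is zero.}
\end{equation}

{\it Step 3: the ring $R=\End(P)$.} Algebraically trivial correspondences form an ideal consisting of nilpotent elements \cite{V2,Vo1}. By (\ref{norad}), this ideal is zero in $R$. Cycles modulo algebraic equivalence form a countable group, so $R$ is countable.

Choose $Y$ as in $(*)$ for all non-zero elements of $R$, and choose a homogeneous basis $(\beta_j)$ of $H^*(Y')$. Put $v_j=\beta_j\otimes g_Y\in\Pi^\bullet(P)$. By Lemma \ref{dec}, the homomorphism of right $R$-modules
$$R\to\bigoplus_j\Pi^\bullet(P),\qquad\xi\mapsto(\xi^*v_j)_j,$$
is injective. The value of a simple module on $P$ is zero or a simple $R$-module. So the target is semisimple, and $R$ is a semisimple ring.

The ideal $\N(P,P)$ is therefore generated by an idempotent $e$. The image of $e$ has no cohomology, so $\Pi^\bullet$ vanishes on it by hypothesis. Then $e^*v_j=0$ for all $j$, whence $e=0$. Thus $R$ is semisimple and $\N(P,P)=0$, so $P$ is a sum of simple objects. This proves the first half of $(\mathrm I_m)$.

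{\it Step 4: the vanishing.} Let $X'\in\M^{\ge m}$. Split it into a motive $X''$ as in Step 2 and divisible simple objects of weight $m$. The latter lie in $\M_{m-1}$, so they have no morphisms to $P$ by (\ref{dual}). Any element of $\N(X'',P)$ is radical, since $\N(P,P)=0$. So it vanishes by (\ref{norad}). Hence $\N(X',P)=0$.

Finally, let $N$ be simple of weight $m$. By the weak Lefschetz theorem it is a numerical summand of some $X$ as above. So it is either divisible or isomorphic to a summand of $P$. In both cases $\N(X',N)=0$. \qed

\section{The equivalences}

\subsection{The Bloch--Beilinson conjecture}
We use Murre's form of the conjecture, which Jannsen proved equivalent to the existence of the Bloch--Beilinson filtration \cite[Theorem 5.2]{J2}. It asserts the following for every projective variety $X$.
\begin{itemize}
\item There is a decomposition $X=\bigoplus X_j$ in $\M$ with $H^*(X_j)=H^j(X)$.
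\item The group $CH^p(X_j)=\Hom(X_j,\LL^p)$ vanishes unless $p\le j\le2p$.
\item The filtration $F^\nu CH^p(X)=\bigoplus_{j\le2p-\nu}CH^p(X_j)$ is independent of the decomposition.
\item Its step $F^1$ consists of the homologically trivial classes.
\end{itemize}

\begin{lemma}\label{murre}
Under the standard conjectures, Murre's conjecture holds for all varieties if and only if $(\mathrm I_m)$ holds for all $m$.
\end{lemma}
{\it Proof.} Murre's conjecture implies that $\Hom(X_i,Y_j)$ injects into cohomology for $i\ge j$ \cite[Proposition 5.8]{J2}. So each $\End(X_j)$ is a semisimple algebra, and all $(\mathrm I_m)$ follow.

Conversely, assume all $(\mathrm I_m)$, and let $X_j$ be the sum of the simple summands of weight $j$ in a decomposition of $X$. Then $\N(X_j,\LL^p)=0$ for $j\ge2p$. This gives the vanishing for $j>2p$ and the assertion on $F^1$. For $j<p$ the group $CH^p(X_j)$ vanishes because $X_j\in\M_j$. Since $\Hom(X_i,X_j)=0$ for $i>j$, the subobjects $\bigoplus_{i>j}X_i$ of $X$ are independent of the decomposition. So is the filtration. \qed

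\medskip
{\it Proof of Theorem A.} A birational module killed by $\N$ is a module over the semisimple category of numerical motives. It is therefore a sum of simple representable functors, and these are the $\mathbb B^0(M)$. So the two forms of (b) agree.

Assume (b) or (c). Then $V^q_1$ is semisimple and vanishes on phantoms. By Theorem \ref{picard}, the same is true of $V^q_0$ and $\Pi^q$. Proposition \ref{standard} gives the standard conjectures. Theorem \ref{main} and Lemma \ref{murre} then give (a).

Assume (a). By Lemma \ref{murre}, all $(\mathrm I_m)$ hold. In particular there are no phantoms. Let $P$ be simple of weight $w$. We show that $V^q_1(P)=0$ if $w\ne q$.

If $w<q$, then $P\in\M_w$, so $V^q(P)=0$. If $w>q$, then $V_0^q(P)=0$, and we may assume that $P$ is not divisible. An element of $\Pi^q(P)$ can be written as $\beta\otimes\xi$, with $\xi:P\to T\tw1$ and $T$ a sum of simple objects of weight $q-1$. Since $P$ is simple and not divisible, $\xi\in\N$. Since $w\ge q+1$, we get $\xi=0$. So $V^q_1(P)=0$ by Theorem \ref{picard}.

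Between simple objects of weight $q$ the ideal $\N$ vanishes. Hence $\N$ acts by zero on $V^q_1$. This proves (b) and (c). \qed

\medskip
{\it Proof of Corollary B.} If (Ss) holds, then $V^q_0$ is semisimple. If (Lev) holds, then $\HH^q(F)$ is spanned by the images of the $\HH^q(L)$, where $L\subset F$ has transcendence degree $q$. By strictness the same holds for the parts of weight $q$, so $V^q_0=N_qV^q_0$. In both cases Proposition \ref{standard} applies.

Kimura's conjecture excludes phantoms \cite{Ki}, and so does conservativity. In these cases (Ss) gives condition (c) of Theorem A.

Finally, assume (Ss) and (Emb). By \cite[Proposition 3.1]{R}, each simple summand of $V^q_1$ embeds into the sheaf of regular forms. By Lemma \ref{modules} the embedding respects correspondences. Homologically trivial correspondences act by zero on regular forms. Under the standard conjectures this gives (b). \qed

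\subsection{The motivic $t$-structure}
A $t$-structure on the category of geometric motives is {\sl motivic} if it is non-degenerate and both the tensor product and the Betti realization are $t$-exact. Suppose that one exists. Beilinson \cite[\S\S1.3--1.5]{B2} proves the following.
\begin{itemize}
\item The $t$-structure is bounded, objects of its heart have finite length, and the realization is faithful on the heart.
\item The standard conjectures hold.
\item The motive of a projective variety is a sum of shifts of simple objects of the heart.
\end{itemize}
Consequently every object of $\M$ is a sum of simple objects $P$, with $P[-w(P)]$ simple in the heart. The vanishing of negative Ext groups and the faithfulness of the realization then give all $(\mathrm I_m)$.

\medskip
{\it Proof of Theorem C.} Let $U$ be a variety and $\alpha\in H^q(U)$. Choose a compactification whose boundary has simple normal crossings. It presents the motive $U$ as an iterated extension of objects $P\otimes\GG^{\otimes c}$, with $P\in\M$ simple and $c\ge0$. Such an object is a simple object of the heart placed in homological degree $w(P)+c$.

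Let $U\to T$ be the truncation retaining the homological degrees $\le q$. Then $\alpha$ comes from a class $\alpha_T\in H^q(T)$. By the Jordan--H\"older theorem, $T$ is an iterated extension of objects $P\otimes\GG^{\otimes c}$ with $w(P)+c\le q$. By Lemma \ref{split}(i), each of these is a summand of the motive of a variety $Y\times\mathbb G_m^c$ of dimension $\le q$.

Consider the following two properties of a motive $T'$.
\begin{itemize}
\item[(1)] $T'[i](L)=0$ for all $i>0$ and all algebraically closed $L\supset\C$.
\item[(2)] $T'(F)$ is spanned by the images of the $T'(L)$, where $L\subset F$ is algebraically closed of transcendence degree $\le q$.
\end{itemize}
Summands of varieties of dimension $\le q$ have both properties. Together they are preserved by extensions, since (1) makes the sequences of $L$-points right exact. So $T$ has both.

Fix an embedding $\C(U)\subset F$. The class of $\alpha$ lies in the image of the map
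$$T(F)\to\HH^q(F),\qquad z\mapsto z^*\alpha_T .$$
By (2), it is a sum of classes defined over subfields of transcendence degree $\le q$. Exact $q$-forms are sums of forms $df_1\wedge\dots\wedge df_q$, which are also defined over such subfields. This proves (Lev).

It follows that $V^q=N_qV^q$. Let $P$ be simple of weight $>q$. Then $V^q(P)$ is spanned by classes $\varphi^*v$, with $\varphi:P\to N$, $v\in V^q(N)$ and $N\in\M_q$ simple. If $w(N)>q$, then $N$ is divisible and $v=0$. Otherwise $\varphi=0$. So $V^q(P)=0$.

As before, $V^q$ also vanishes on simple objects of weight $<q$. Therefore $\N$ acts by zero on $V^q$, and $V^q$ is a direct sum of invariants $\mathbb B^0(M)$. This proves (Ss). \qed

\end{document}
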